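# A 3D Chaotic Flow without an Attractor. The *Butterfly Effect* in Bouali's System

Claude

*Autonomous unpublished manuscript*

Bouali (2013) introduced a polynomial flow in three variables and reported, from simulations, a strange attractor and several "overlapped attractors" around it. We prove without computer assistance that this flow is chaotic. It has a topological horseshoe, infinitely many periodic orbits and an invariant measure with a positive Lyapunov exponent. This holds in two regions of parameters, which together contain all three parameter sets of the original paper. We also prove that the flow has no attractor for any positive parameters, because it preserves an explicit probability density. When one parameter is large, the chaos coexists with uncountably many nested invariant tori.

**A positive exponent in a finite simulation does not prove chaos, and a bounded picture need not be an attractor. For Bouali's system the chaos is real and the attraction is not. Arbitrarily close initial conditions can nevertheless have different long-run statistics, so a precise form of the proposed revision of the *Butterfly Effect* survives.**

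## 1. Introduction

Bouali [1] studied the system (1) below with $(\alpha,\beta,\gamma)=(3,2.2,1)$. He reported a strange attractor of dimension 2.13 at $\mu=0.001$, and tori at $\mu=1.20$ and $\mu=1.51$. The evidence was numerical, and we know of no later proof of chaos for this system.

We observe that (1) is a harmonic oscillator with a thermostat of Nosé–Hoover type [2,3] and exponential friction. For the classical thermostat, Legoll, Luskin and Moeckel [4] proved the existence of invariant tori, and Butler [5] treated more general ones. Butler [6] also obtained horseshoes for weakly thermostated systems. His Hamiltonians have a saddle with a homoclinic loop, which the harmonic oscillator lacks. Wang and Yang [7] found a horseshoe numerically in another variant.

Our horseshoes come from large excursions, or *spikes*, of the variable $y$. For large $\mu$ the mechanism resembles Shilnikov's [8], with the homoclinic loop replaced by a passage near infinity. For small $\mu$, including $\mu=0.001$, the origin has real eigenvalues, and we use canard orbits [9] instead. Both arguments end with the method of stretching along paths [10–12].

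Section 2 proves the chaos. Section 3 treats the attractors, the tori and the dependence on initial conditions. The final remarks state what remains open.

## 2. The 3D Chaotic System

The system is

$$\dot x=\alpha x(1-y)-\beta z,\qquad \dot y=-\gamma y(1-x^2),\qquad \dot z=\mu x, \tag{1}$$

with positive parameters. Take $\gamma t$ as the new time and put

$$q=\beta z/\gamma,\qquad a=\alpha/\gamma,\qquad \varepsilon=\omega^2=\beta\mu/\gamma^2 .$$

Then

$$\dot x=-\zeta x-q,\qquad \dot y=y(x^2-1),\qquad \dot q=\varepsilon x,\qquad \text{where } \zeta=a(y-1). \tag{2}$$

The flow commutes with the mirror map $\sigma(x,y,q)=(-x,y,-q)$. The origin is the only equilibrium. Its eigenvalues are $-1$ and the roots of $\Lambda^2-a\Lambda+\varepsilon=0$.

**Theorem 1.** *Assume one of the following.*

*(i) $4\beta\mu>\alpha^2$.*

*(ii) $\mu$ is sufficiently small, depending on $\alpha,\beta,\gamma$. When $\alpha=3\gamma$, it suffices that $\beta\mu\le\gamma^2/400$.*

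*Then there are disjoint compact rectangles $R^+$ and $R^-$ in $\{y>0\}$, transverse to the flow, and a continuous return map on a compact subset of their union, whose orbits visit $R^+$ and $R^-$ in every prescribed order. The flow has a compact invariant set in $\{y>0\}$ with positive topological entropy. This set carries infinitely many periodic orbits and an ergodic measure with a positive Lyapunov exponent. In case (i) there are such sets of arbitrarily large size.*

For $(\alpha,\beta,\gamma)=(3,2.2,1)$ the theorem covers $0<\mu\le1/880$ and $\mu>45/44$. In particular it covers $\mu=0.001$, $1.20$ and $1.51$.

On $\{y>0\}$ we use the notation

$$\psi(y)=y-1-\ln y,\qquad \varphi(x)=\tfrac12x^2-\ln x,\qquad g(y)=e^{-a\psi(y)},$$

$$E=\frac{x^2}2+\frac{q^2}{2\varepsilon}+a\psi(y),\qquad s=e^{-E}\le 1,\qquad p=xs .$$

Where $x\ne0$, put $w=q/x$ and

$$G=-\ln|p|=\varphi(|x|)+\frac{q^2}{2\varepsilon}+a\psi(y).$$

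Differentiation gives

$$\dot E=-\zeta,\qquad \dot s=\zeta s,\qquad \dot p=-qs,\qquad \dot G=w,\qquad \dot w=\varepsilon+\zeta w+w^2 . \tag{3}$$

For either root $\Lambda$,

$$\frac{d}{dt}(q-\Lambda x)=\Lambda(q-\Lambda x)+a\Lambda yx. \tag{4}$$

The function $E$ is proper on $\{y>0\}$ and $|\dot E|\le2E+2a$. Hence the flow is complete there.

### 2.1. Spikes

Fix $y_0\ge2$ with $\zeta_0:=a(y_0-1)\ge3$, and put $m=(\zeta_0-2)/4$.

**Lemma 1.** *Suppose that at time $t'$ we have $y=y_0$, $|x|=X>1$ and $|q|+9\varepsilon/4\le m$. Then $y$ first returns to $y_0$ at a finite time $t''$, with $|x(t'')|<1$, and $\int_{t'}^{t''}|x|\,dt<9/4$. Moreover, at $t''$,*

$$|x|\le|q|\qquad\text{or}\qquad |x|\le X\exp\!\big(-\tfrac23(E(t')-E(t''))\big).$$

*Proof.* By symmetry take $x(t')>0$. We work on the time interval where $y\ge y_0$ and $|q|\le m$. The integral bound will show that the second condition never fails.

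When $|x|\ge1/2$ we have $d|x|/dt\le-\zeta_0/2+m<0$. So $x$ decreases to $1/2$, unless the return occurs first, and afterwards $|x|\le1/2$. It follows that $y$ rises, then falls, and returns with $|x|<1$.

While $x\ge1/2$, let $\Theta=\arctan(x/\sqrt\zeta)$ and $n=y/(2y-2)\in[\frac12,1]$. Since $q/x\ge-2m=1-\zeta_0/2$,

$$\dot\Theta=-\sqrt\zeta\,x\,\frac{\zeta+q/x+n(x^2-1)}{\zeta+x^2}\le-\frac{\sqrt{\zeta_0}}2\,x .$$

This phase therefore contributes at most $\pi/\sqrt3$ to $\int|x|\,dt$.

While $|x|\le1/2$,

$$\frac d{dt}\frac{|x|}y\le-\frac{\zeta-1}y|x|+\frac my\le-\frac{\zeta_0-1}{y_0}|x|+\frac my,\qquad \int\frac{dt}y\le\frac4{3y_0}.$$

This phase contributes at most $(\frac12+\frac43m)/(\zeta_0-1)\le\frac5{12}$. The sum of the two contributions is less than $9/4$.

The hypothesis implies $\zeta_0>1+\varepsilon$, so the cone $|x|\le|q|$ is forward invariant while $y\ge y_0$. If the orbit is outside the cone at $t''$, it was outside throughout. In that case $\frac d{dt}\ln|x|\le1-\zeta\le\frac23\dot E$. ∎

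For $0<r_0<r<1$ define

$$R^\pm=\{y=y_0,\ r_0\le\pm q\le r,\ |x|\le|q|\}.$$

A *crossing* of $R^\pm$ is a path in it joining the sides $|q|=r_0$ and $|q|=r$.

**Lemma 2.** *Let $r+9\varepsilon/4\le q_*\le m-9\varepsilon/4$, and put $\kappa=1+(q_*+9\varepsilon/4)^2/\varepsilon$. Let $X_*>1$ be such that $Xe^{-(X^2-\kappa)/3}<r_0$ for all $X\ge X_*$. Suppose that there are a compact set $D\subset R^-$ and a continuous function $T:D\to(0,\infty)$ with two properties.*

- *At time $T(\xi)$, the orbit of $\xi\in D$ has $y=y_0$, $|x|\ge X_*$ and $|q|\le q_*$.*
- *Every crossing of $R^-$ has a subpath in $D$ at whose ends $q(T)$ takes the values $q_*$ and $-q_*$.*

*Then the flow has the return map, invariant set, periodic orbits and measure described in Theorem 1.*

*Proof.* Let $f(\xi)$ be the endpoint of the spike that starts at time $T(\xi)$. The map $f$ is continuous by transversality. During the spike $q$ changes by less than $9\varepsilon/4$. Hence, along the given subpath, $q\circ f$ runs over all of $[-r,r]$.

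The drop of $E$ during the spike is at least $(X^2-\kappa)/2$, so the second alternative of Lemma 1 gives $|x|<r_0$. Therefore $|x|\le|q|$ at $f(\xi)$ whenever $|q|\ge r_0$ there. Thus every crossing of $R^-$ has two subpaths that $f$ maps to crossings of $R^+$ and $R^-$. They lie in the disjoint compact sets $K_\pm=f^{-1}(R^\pm)$.

Extend $f$ to $\sigma D$ by symmetry and iterate. Nested subpaths realize every sequence of signs. The points whose $f$-orbits remain in $R^+\cup R^-$ therefore form a compact set on which $f$ has entropy at least $\ln2$.

The suspension over this set has positive entropy, since the return time is bounded. It maps onto a compact forward invariant set of the flow. The fibres are finite, because $R^\pm$ are compact transversals, so this map preserves entropy [13]. The intersection of the forward images of that set is the required invariant set. The variational principle and Ruelle's inequality [14] give an ergodic measure with a positive exponent.

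For periodic orbits we use the following theorem [11,12]. Let a map be continuous on two disjoint compact subsets of a rectangle. Suppose that every crossing has, in each subset, a subpath mapped to a crossing. Then every periodic binary sequence is the itinerary of a periodic point. Apply this to the map equal to $f$ on $K_-$ and to $\sigma f$ on $K_+$. Each of its periodic points lies on a closed orbit of the flow, and each closed orbit contains only finitely many of them. ∎

### 2.2. Large values of μ: proof of Theorem 1(i)

Here $\varepsilon>a^2/4$, so we may take $\Lambda=a/2+i\nu$ with $\nu>0$. Put $q_*=1+3\varepsilon$, and choose $y_0$ so large that $m\ge q_*+3\varepsilon$. Let

$$r=e^{-aN/2},\qquad r_0=e^{-a(N+M)/2}.$$

We shall fix $M$ large and then let $N\to\infty$. For a point of $R^-$ write $|q|=e^{-aL/2}$, so that $N\le L\le N+M$.

**An auxiliary system.** In the equation for $\dot x$, replace $y$ by

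$$\hat y=\min\big(y,\ y_0e^{-t/2}+N^{-2}\big).$$

Then $\int_0^{2N}\hat y\,dt\le2y_0+1$. Put $Z=q-\Lambda x$ and $\rho^2=x^2+q^2/\varepsilon$. Equation (4), with $\hat y$ in place of $y$, gives on $[0,2N]$

$$\rho^2\asymp|Z|^2\asymp e^{a(t-L)},\qquad \arg Z=\nu t+O(1), \tag{5}$$

with constants independent of $M$ and $N$.

In particular $x^2\le1/2$ up to a time $N-C_1$, and so $y\le y_0e^{-t/2}$ up to that time. The auxiliary orbit is therefore a true orbit until $y$ first reaches $N^{-2}$ after time $N/2$.

On $[N/2,2N]$ we have $\hat y\le2N^{-2}$, so $\arg Z$ is strictly increasing there. Since $(\rho^2)^{\cdot}=2a(1-\hat y)x^2$, we also have on this interval

$$\ln y=-t+\big(1+O(N^{-2})\big)\frac{\rho^2}{2a}+O(1). \tag{6}$$

**Placing the spike near a zero of $q$.** We have $q=0$ exactly when $\arg Z\in\arg\Lambda+\pi\mathbb Z$. Fixing a suitable one of these values defines a continuous time $\tau$ on $R^-$ with

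$$\tau=N+\tfrac12M+a^{-1}\ln N+O(1),\qquad q(\tau)=0,\qquad x(\tau)^2\asymp Ne^{a(N+M/2-L)} .$$

For fixed $M$, we have $|x|\asymp\sqrt N$ on an interval $[\tau-\delta,\tau+\delta]$ with $\delta$ independent of $N$. On this interval $y$ increases and $q$ is monotone. Let $\tau^-<\tau<\tau^+$ be the times in it at which $|q|=q_*+1$. They are continuous on $R^-$, and $\tau^\pm-\tau=O(N^{-1/2})$.

By (5) and (6), if $M$ is large and $N$ is then large enough,

$$y(\tau^+)<N^{-2}\ \text{ on the side } L=N+M,\qquad y(\tau^-)>N^{-2}\ \text{ on the side } L=N.$$

Let $D_0$ be the compact set where $y(\tau^-)\le N^{-2}\le y(\tau^+)$. Every crossing has a subpath in $D_0$ that runs from $y(\tau^+)=N^{-2}$ to $y(\tau^-)=N^{-2}$.

On $D_0$, let $t_*\in[\tau^-,\tau^+]$ be the time at which $y=N^{-2}$. It is continuous. It is also the first such time after $N/2$. Indeed, for $N-C_1\le t\le\tau-\delta$,

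$$\ln y(\tau^-)-\ln y(t)\ge\int_{\tau-\delta}^{\tau^-}x^2\,dt-O(\ln N)>0 .$$

So the orbit is a true orbit up to $t_*$. By (6), $x(t_*)^2=2aN(1+o(1))$. Along the subpath, $q(t_*)$ runs between $q_*+1$ and $-(q_*+1)$.

**Conclusion.** From $t_*$, the true orbit climbs to $y=y_0$ in time $O(N^{-1}\ln N)$. Meanwhile $x$ changes by a factor $1+o(1)$ and $q$ changes by $o(1)$. Let $T$ be the arrival time, and put $D=\{\xi\in D_0:|q(T)|\le q_*\}$.

Lemma 2 applies with $X_*^2=1.8\,aN$, because $e^{-0.6aN}$ is exponentially smaller than $r_0$. The resulting orbits reach $x^2\approx2aN$, and $N$ is arbitrarily large. ∎

### 2.3. Small values of μ: proof of Theorem 1(ii)

In this subsection $c$ and $C$ are positive constants that depend only on $a$ and may change from line to line. We take $\omega$ small, depending on $a$. **Double brackets ⟦ ⟧ give a value for the preceding constant or bound that is valid for $a=3$ and all $\omega\le1/20$.** The same argument thus proves both assertions of (ii).

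Set

$$y_0=\max(2,1+3/a),\qquad \ell=\ln(3y_0),\qquad r=3\omega/8,\qquad r_0=\omega^3 .$$

For $a=3$ we have $y_0=2$, $\zeta_0=3$ and $m=1/4$. We also have $\ell=1.791\ldots$, $g(2)=0.398\ldots$, $g(1/3)=0.273\ldots$ and $a\psi(1/3)=1.295\ldots$

Let $\lambda$ be the smaller root of $\lambda^2-a\lambda+\varepsilon=0$. Then $\varepsilon/a\le\lambda\le1.001\,\varepsilon/a$.

After one spike, an orbit from one side of $R^-$ changes the sign of $x$, while an orbit from the other side does not. In between lie canards, which follow the weak unstable direction for a long time. They then make a very large spike, to which Lemma 2 applies.

**Step 1: the first descent.** Start from $y=y_0$, $q=-k$, $|x|\le k$, where $0<k\le r$. Let $t_0$ be the first time at which $y=1/3$. We claim that

$$|x|\le1/5,\qquad |q+k|\le k/20\qquad\text{on }[0,t_0]. \tag{7}$$

As long as (7) holds, the elapsed time is at most $25\ell/24$ ⟦1.87⟧ and $s\ge c$ ⟦0.248⟧. By (3),

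$$|p|\le\big(g(y_0)+1.05\cdot25\ell/24\big)k\le Ck\quad ⟦2.36⟧.$$

Hence $|x|\le Ck$ ⟦9.6⟧ and $|q+k|\le C\varepsilon k$ ⟦18⟧. These bounds strictly improve (7), which proves the claim.

Since $y\ge2e^{-t}$, we have $\int_0^t\zeta\ge0$ for $t\le3/2$. So $s(t)\ge s(0)$ for these $t$. Also $t_0\ge\ell>3/2$, and $p$ increases on $[0,t_0]$. Thus

$$p(t_0)\ge(0.95\cdot1.5-1)\,k\,s(0)\ge ck\quad ⟦0.15⟧. \tag{8}$$

In particular $x(t_0)>0$.

**Step 2: the rise.** Consider any state with $y\le1/3$, $0\le x<1$ and $q<0$. While $y\le1/3$, equation (3) gives $\dot w<0$ at $w=2\varepsilon/a$. Therefore

$$w\le2\varepsilon/a,\qquad \dot x\ge bx,\qquad b:=2a/3-2\varepsilon/a\quad ⟦b\ge1.998⟧. \tag{9}$$

So $y$ comes back up to $1/3$ transversally, with $x=X>1$. On the way, $\int x\,dt\le X/b$.

Apply this to an orbit from $R^-$, starting at $t_0$, and call the arrival time $t_1$. During the rise $\dot s\le-(2a/3)s$ and $q\ge-1.05k$. Hence $p(t_1)\le Ck$ ⟦2.51⟧.

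By (9), $\dot G\le\eta\,(\ln x)^{\cdot}$, where $\eta=2\varepsilon/(ab)$ ⟦$\eta<0.001$⟧. Using $x(t_0)\ge p(t_0)$ and (8), we get

$$\varphi(X)+a\psi(1/3)\le G(t_1)\le(1+\eta)\ln\frac1{c\,\omega^3}+\eta\ln X . \tag{10}$$

Thus $X=O\big(\sqrt{\ln(1/\omega)}\big)$ ⟦$X\le0.24/\omega$⟧. To check the bracket at $\omega=1/20$, note that (10) gives $X^2/2-1.001\ln X<9.6$, which fails for $X\ge4.8$. The margin grows as $\omega$ decreases. It follows that $\varepsilon X/b\le0.1202\,\omega$.

**Step 3: the first spike.** Let $t_2$ be the next time at which $y=y_0$. We claim that $x>2$ and $|q|\le0.4\omega$ on $[t_1,t_2]$.

As long as this holds, the elapsed time is at most $\ell/3$ and $\int x\,dt\le2\ell/3$. Also, $G$ changes by at most $\omega\ell/15$ ⟦0.006⟧. Using $p(t_1)\le Cr$, we obtain, at $t_1$ and afterwards,

$$\varphi(x)\ge\ln\frac1{Cr}-\frac{\omega\ell}{15}-0.08-a\max_{[1/3,\,y_0]}\psi>\varphi(2)\quad ⟦1.67>1.31⟧.$$

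The bound on $q$ is also improved, which proves the claim.

Lemma 1 now gives a return to $y=y_0$ at a time $t_3$. Adding the contributions to $\varepsilon\int|x|\,dt$ gives, on $[t_0,t_3]$,

$$q\le-0.95k+0.1202\,\omega+\big(\tfrac23\ell+\tfrac94\big)\varepsilon\le-0.95k+0.293\,\omega . \tag{11}$$

From (10) and the bound on $p(t_1)$,

$$\omega^4\le p(t_2)\le Ck\quad ⟦2.53⟧. \tag{12}$$

During the spike $\dot s\ge\zeta_0s$, so $\int_{t_2}^{t_3}s\,dt\le s(t_3)/\zeta_0$. Suppose that $x$ has no zero in $[t_2,t_3]$. Integrating $\dot p=-qs$ gives, at $t_3$,

$$xe^{-x^2/2}\le e^{0.08}\,p(t_2)/g(y_0)+1.05k/\zeta_0 .$$

Since $x(t_3)<1$, it follows that

$$0<x(t_3)\le Ck<1/4\quad ⟦C=7.4⟧. \tag{13}$$

The times $t_0,\dots,t_3$ are continuous on $R^-$, by transversality.

**Step 4: the canards.** Move the origin of time to $t_3$. Let $\mathcal C\subset R^-$ be the set of points for which

- $x$ has a first zero $\tau$ after $t_2$;
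- $q(\tau)\le a/6$;
- $x\le1/4$ on $[0,\tau]$, a condition that is empty if $\tau\le0$.

The zero is simple, $q(\tau)>0$, and $q$ increases on $[t_2,\tau]$.

Take a point of $\mathcal C$ with $\tau>0$. In fact $x<1/4$ on $[0,\tau]$. At time $0$ this is (13). At an interior maximum with $x=1/4$ we would have $\ddot x=x(\frac{15}{16}ay-\varepsilon)\le0$. Then $q=a(1-y)/4>a/6$, which is impossible.

On $[0,\tau]$ we have $y\le y_0e^{-15t/16}$. Let $t_4\le16\ell/15$ ⟦1.92⟧ be the earlier of $\tau$ and the time at which $y=1/3$.

For $y\le1/3$ we have $\dot w<0$ at $w=a/3$, whereas $w\to+\infty$ at $\tau$. Hence $x(t_4)\le3q(t_4)/a$. Consequently

$$\omega^4\le p(t_2)=p(t_4)+\int_{t_2}^{t_4}qs\,dt\le\Big(\frac3a+\frac1{\zeta_0}+t_4\Big)q(t_4). \tag{14}$$

Put $A=q-\lambda x$. By (14), $A(t_4)\ge c\,\omega^4$ ⟦1/4⟧. By (4), $\dot A=\lambda A+a\lambda yx\ge\lambda A$. In the other direction, (11) gives

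$$A(0)+a\lambda\int_0^\tau yx\,dt\le0.293\,\omega+\tfrac4{15}a\lambda y_0\le0.32\,\omega .$$

Since $A(\tau)=q(\tau)\le a/6$, we conclude that

$$\frac1\lambda\ln\frac{q(\tau)}{0.32\,\omega}\le\tau\le t_4+\frac1\lambda\ln\frac C{\omega^4}\quad ⟦C=2⟧. \tag{15}$$

Thus $\tau$ is bounded on $\mathcal C$. It follows that $\mathcal C$ is closed and that $\tau$ is continuous on it. Because $x<1/4$ strictly, every point of $\mathcal C$ with $q(\tau)<a/6$ is interior to $\mathcal C$ in $R^-$.

*The side $k=r$ does not meet $\mathcal C$.* For $\tau\le0$, (11) would give $q(\tau)<0$. For $\tau>0$ it would give $q(t_4)\le-0.356\,\omega+0.293\,\omega+\varepsilon t_4/4<0$, contrary to (14).

*The side $k=r_0$ lies in $\mathcal C$, and $q(\tau)<0.7\omega$ on it.* If $x$ vanishes during the spike, this follows from (11). Otherwise, note that $p(t_1)\le C\omega^3$ forces $X>3$. While $1\le x\le3$ in the rise, $\dot x\le(a+1)x$. Therefore, by (13),

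$$q(0)\ge\frac{2\varepsilon}{a+1}-1.05\,\omega^3\ge x(0)>0\quad ⟦8.9\,\omega^3>7.4\,\omega^3⟧.$$

Also $q(0)\le0.293\,\omega<r$, so Step 1 applies to the mirror image of this state. Hence $x$ changes sign before $y$ reaches $1/3$, with $|x|\le1/5$ and $q<0.31\,\omega$.

Let $D_0=\{\xi\in\mathcal C:q(\tau)\ge0.7\omega\}$. A crossing starts in $\mathcal C$, and it can leave $\mathcal C$ only where $q(\tau)=a/6$. So it has a subpath in $D_0$ that runs from $q(\tau)=0.7\omega$ to $q(\tau)=a/6$.

**Step 5: the large spike.** On $D_0$, (11) and (15) give $\tau\ge0.78\,a/\varepsilon$, so $y(\tau)<1/3$. Apply Step 2 to the mirror image of the state at time $\tau$. The orbit returns to $y=1/3$ at a time $t_5$, with $x=-X$ for a new value of $X$, and

$$-\varepsilon X/b\le q(t_5)\le a/6.$$

By (3), $E(t_5)\ge E(\tau)\ge a\tau-\frac{16}{15}ay_0$. Hence

$$X^2\Big(1+\frac\varepsilon{b^2}\Big)\ge\Big(1.56-\frac1{36}\Big)\frac{a^2}\varepsilon-C\quad ⟦15.4⟧,$$

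and so $X\ge1.23\,a/\omega$.

*The end $q(\tau)=0.7\omega$.* Once $|x|\ge1$, we have $d|x|/dt\le(a+0.7\omega)|x|$. Therefore

$$q(t_5)\le0.7\omega-\frac{\varepsilon(X-1)}{a+0.7\omega}\le-0.49\,\omega .$$

*The end $q(\tau)=a/6$.* We claim that $q>\omega$ on $[\tau,t_5]$. Suppose instead that $q$ first equals $\omega$ at a time $\bar t$ in this interval. By (9),

$$|x(\bar t)|\ge b(a/6-\omega)/\varepsilon\quad ⟦0.89/\varepsilon⟧.$$

Before $\bar t$ we have $d|x|/dt\ge\omega$, so $|x|$ reaches $1$ by the time $\tau+1/\omega$. At that moment $G=E$. Afterwards $G$ decreases until $\bar t$, since $w<0$. Using $\dot E\le a$ and (15), we get

$$\varphi(|x(\bar t)|)\le E(0)+a\Big(\tau+\frac1\omega\Big)=O\Big(\frac1\varepsilon\ln\frac1\omega\Big)\quad ⟦\tfrac9\varepsilon\ln\tfrac2{\omega^4}+\tfrac3\omega+7⟧.$$

The left side is at least of order $\varepsilon^{-2}$, a contradiction. For $a=3$ and $\omega=1/20$, the left side exceeds $63000$ and the right side is below $46000$. The gap widens as $\omega$ decreases.

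Finally, after $t_5$ the orbit climbs to $y=y_0$ within a time $5\ell/X^2$ ⟦0.002⟧. During the climb $|x|$ stays in $[X/2,2X]$, and $q$ decreases by at most $10\varepsilon\ell/X\le\omega/10$. Let $T$ be the arrival time, measured from the start in $R^-$. It is continuous on $D_0$. Along our subpath, $q(T)$ runs from at most $-0.49\omega$ to at least $0.9\omega$.

Take

$$q_*=0.49\,\omega,\qquad X_*=\frac a{2\omega},\qquad D=\{\xi\in D_0:|q(T)|\le q_*\}.$$

Then $r+9\varepsilon/4\le0.4875\,\omega<q_*$, $q_*+9\varepsilon/4<1/4\le m$ and $\kappa<2$. Also $Xe^{-(X^2-2)/3}<\omega^3$ for $X\ge X_*$ ⟦$X_*\ge30$⟧. Lemma 2 completes the proof. ∎

## 3. The Dependency on Initial Conditions: The Overlapped Attractors Reconsidered

In [1], different initial conditions produce different sets, wrapped around one another, and these are interpreted as attractors with layered basins. The divergence of the vector field excludes this interpretation.

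**Theorem 2.** *Let $\alpha,\beta,\gamma,\mu$ be any positive numbers.*

*(a) On $\{y>0\}$, the flow (1) preserves the probability measure with density proportional to*

$$y^{\alpha/\gamma-1}\exp\Big(-\frac{x^2}2-\frac{\beta z^2}{2\mu}-\frac\alpha\gamma\,y\Big).$$

*(b) For every compact set $\mathcal A\subset\mathbb R^3$, the points outside $\mathcal A$ whose orbits converge to $\mathcal A$ form a set of volume zero. In particular, no compact set is asymptotically stable, and no compact set of volume zero has a basin of positive volume.*

*(c) Every ergodic measure with compact support in $\{y>0\}$ has Lyapunov spectrum $(\chi,0,-\chi)$ for some $\chi\ge0$.*

*Proof.* (a) Put $u=\ln y$. In the coordinates $(x,u,q)$, the divergence of (2) is $-\zeta=\dot E$. So the finite measure $e^{-E}dx\,du\,dq$ is invariant. In the original variables it has the stated density.

(b) By Poincaré recurrence, almost every point of $\{y>0\}$ belongs to its own forward limit set. If such a point converges to $\mathcal A$, it lies in $\mathcal A$.

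In the invariant set $\{y\le0\}$ we have $(x^2+q^2/\varepsilon)^{\cdot}\ge2ax^2$. By LaSalle's principle, a bounded forward orbit there tends to the line $x=q=0$. Since $x^2+q^2/\varepsilon$ is nondecreasing, the orbit lies on that line, which has volume zero.

(c) The sum of the exponents is the mean of $\dot E$, which is zero. One exponent vanishes because there is no equilibrium in $\{y>0\}$. ∎

The exponents reported in [1] have sum $6.71\times10^{-4}$, so they cannot be the spectrum of such a measure. The chaotic measures of Theorem 1 have Kaplan–Yorke dimension 3, not 2.13.

Wrapped invariant layers do exist when $\mu$ is large. The proof follows the method of [4]; see also [5]. Put

$$I=x^2/2,\qquad H=I-1-\ln I+a\psi(y).$$

**Theorem 3.** *Fix $\alpha,\beta,\gamma$ and $0<h_1<h_2$. For all sufficiently large $\mu$, the flow has uncountably many nested invariant two-dimensional tori. They cut the half-plane $\{z=0,\ x>0\}$ in closed curves inside the annulus $h_1<H<h_2$. They coexist with the chaotic sets of Theorem 1(i).*

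*Proof.* Write $x=\sqrt{2J}\cos\theta$ and $q=\omega\sqrt{2J}\sin\theta$, so that $J=I$ at $\theta=0$. Then

$$\dot\theta=\omega+\zeta\sin\theta\cos\theta,\qquad \dot J=-2\zeta J\cos^2\theta,\qquad \dot u=2J\cos^2\theta-1 .$$

For large $\omega$, the return map to $\theta=0$ is defined on the disc $H\le h_2+1$ and is analytic in $(I,u,1/\omega)$. Up to $O(\omega^{-2})$, it is the time-$2\pi/\omega$ map of

$$\dot I=aI(1-y),\qquad \dot y=y(I-1).$$

This is the Lotka–Volterra system, with first integral $H$. Its period $P(H)$ is analytic and strictly increasing [15]. Choose a closed subinterval of $(h_1,h_2)$ on which $P'\ne0$.

Use $v=1/P(H)$ and the normalized time angle $\vartheta\in\mathbb R/\mathbb Z$ as coordinates, and put $\delta=2\pi/\omega$. The return map becomes

$$(\vartheta,v)\mapsto\big(\vartheta+\delta v+O(\delta^2),\ v+O(\delta^2)\big),$$

uniformly on a complex neighbourhood of the annulus. By Theorem 2(a), it preserves the area $e^{-I-a\psi}dI\,du$. Hence every curve that encircles the annulus meets its image.

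Moser's small twist theorem [16, §§32–34] applies to analytic maps with this intersection property whose errors are $o(\delta)$. It gives an invariant graph over $\vartheta$ for each rotation number in a Diophantine set of positive measure. These graphs are disjoint, and the flow sweeps them into nested tori. ∎

The region between two of these tori is invariant and has positive volume. Orbits starting in different layers therefore stay apart forever, without any attraction.

Bouali's revision of the *Butterfly Effect* proposes that a small change of initial condition can alter the climate, and not only the weather. Read as a statement about long-run frequencies, this is true at his parameters.

**Corollary.** *Under the hypotheses of Theorem 1, there is a point with the following property. For every $\theta\in[0,1]$, each of its neighbourhoods contains an initial condition with bounded forward orbit whose fraction of returns to $R^+$ tends to $\theta$. Each neighbourhood also contains one for which this fraction has no limit.*

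*Proof.* Take a straight crossing of $R^-$. The proof of Lemma 2 gives two disjoint subsegments, one for each next sign. Keep the shorter one and repeat. The chosen segments shrink to a point. Each of them contains points that realize every continuation of its finite itinerary. ∎

## 4. Final Remarks

Bouali's system is chaotic at all three of his parameter sets, for all sufficiently small $\mu$, and whenever $4\beta\mu>\alpha^2$. For every choice of positive parameters it is conservative on $\{y>0\}$ and has no attractor.

Three questions remain open.

1. We have not proved chaos for intermediate $\mu$. For $(\alpha,\beta,\gamma)=(3,2.2,1)$ the remaining range is $1/880<\mu\le45/44$.
2. We have not shown that the chaotic orbits fill a set of positive volume, or that the particular orbits plotted in [1] are among them.
3. The threshold in Theorem 3 is not explicit, so that theorem does not certify the tori drawn at $\mu=1.20$ and $\mu=1.51$.

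## References

1. S. Bouali, *A 3D strange attractor with a distinctive silhouette. The Butterfly Effect revisited*, arXiv:1311.6128 (2013).
2. S. Nosé, J. Chem. Phys. **81** (1984), 511–519.
3. W. G. Hoover, Phys. Rev. A **31** (1985), 1695–1697.
4. F. Legoll, M. Luskin and R. Moeckel, *Non-ergodicity of the Nosé–Hoover thermostatted harmonic oscillator*, Arch. Ration. Mech. Anal. **184** (2007), 449–463.
5. L. T. Butler, *Invariant tori for a class of singly thermostated Hamiltonians*, arXiv:1806.10198.
6. L. T. Butler, *Horseshoes for singly thermostated Hamiltonians*, arXiv:1909.02995.
7. L. Wang and X.-S. Yang, *The coexistence of invariant tori and topological horseshoe in a generalized Nosé–Hoover oscillator*, Int. J. Bifurcation Chaos **27** (2017), 1750111.
8. L. P. Shilnikov, Soviet Math. Dokl. **6** (1965), 163–166.
9. E. Benoît, J.-L. Callot, F. Diener and M. Diener, *Chasse au canard*, Collect. Math. **32** (1981), 37–119.
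10. J. Kennedy and J. A. Yorke, *Topological horseshoes*, Trans. Amer. Math. Soc. **353** (2001), 2513–2530.
11. D. Papini and F. Zanolin, *On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations*, Adv. Nonlinear Stud. **4** (2004), 71–91.
12. M. Pireddu, *Fixed points and chaotic dynamics for expansive-contractive maps in Euclidean spaces, with some applications*, arXiv:0910.3832.
13. R. Bowen, *Entropy for group endomorphisms and homogeneous spaces*, Trans. Amer. Math. Soc. **153** (1971), 401–414.
14. D. Ruelle, *An inequality for the entropy of differentiable maps*, Bol. Soc. Brasil. Mat. **9** (1978), 83–87.
15. J. Waldvogel, *The period in the Lotka–Volterra system is monotonic*, J. Math. Anal. Appl. **114** (1986), 178–184.
16. C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics*, Springer, 1971.
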